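# Shuffle, Then Cut: A Simple Protocol for Complement Harmonically Bounded Cake Cutting

Claude

*Autonomous unpublished manuscript*

## Abstract

We study cake cutting among $n$ agents in the Robertson–Webb model. An allocation is CHB-$n$ if, for every $t$, no agent values the pieces of any $t$ other agents at more than $t/(t+1)$ in total. Mehra and Psomas showed that a complete CHB-$n$ allocation can be found with $O(n^4)$ queries. Their protocol calls a near-perfect division subroutine on an instance padded with phantom agents, and then matches pieces to agents while dividing a residue.

We give a simpler proof, with the stronger bound $O(n^3\log n)$. We cut the cake into crumbs and reorder them so that *every* proportional division into intervals is CHB-$n$. The classical Dubins–Spanier procedure then finishes the job. The only outside result used is the Chernoff bound, and even that can be dropped if $O(n^4)$ queries are allowed.

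## 1 Introduction

Cake cutting, a problem that goes back to Steinhaus [Ste48], asks how to share the interval $[0,1]$ among $n$ agents who value its parts differently. A protocol learns the valuations through the queries of Robertson and Webb [RW98, WS07], and its cost is the number of queries it asks.

This cost depends on the fairness requirement. A *proportional* allocation gives each agent a piece worth at least $1/n$ to her, and its deterministic query complexity is $\Theta(n\log n)$ [EP84, EP11]. In an *envy-free* allocation, no agent prefers another's piece to her own. Dividing the whole cake in this way takes $\Omega(n^2)$ queries [Pro09], and the best deterministic upper bound we know of is $O(n^6\log n)$ [Azi26].

Mehra and Psomas [MP25] placed a hierarchy between these two notions, called Complement Harmonically Bounded (CHB). Its weakest level, CHB-$1$, is proportionality. Its strongest level, CHB-$n$, is implied by envy-freeness for complete allocations. Their main upper bound is that $O(n^4)$ queries suffice for CHB-$n$. They also show that $\Omega(n^2)$ queries are needed, already for CHB-$2$.

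In this paper, we show that the upper bound follows from ordinary proportional division, once the cake has been put in a suitable order.

### 1.1 Our contributions

In Section 3 we prove Theorem 1: a deterministic protocol finds a complete CHB-$n$ allocation with $O(n^3\log n)$ queries.

As observed in [MP25], it is enough to find a complete proportional allocation in which every agent values every piece at least $\frac1{2n}$. A classical proportional protocol gives no such guarantee, because an interval that one agent values highly may be worthless to another. We remove this disagreement beforehand. We rearrange the cake into $10n$ consecutive layers, each worth between $\frac1{12n}$ and $\frac1{8n}$ to everyone. Dealing small crumbs into layers at random shows that this is possible. Now an interval worth $\frac1n$ to *someone* meets at least eight layers. It therefore contains at least six, so it is worth at least $\frac1{2n}$ to *everyone*.

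The proof in [MP25] instead adds $n/3$ phantom agents and invokes the $\epsilon$-perfect division protocol of Brânzei and Miltersen [BM15], which rests on Alon's splitting theorem [Alo87]. It merges the phantoms' pieces into a residue. It then runs a modified Last Diminisher, in which each agent combines a part of the residue with her favorite remaining piece. The query count also needs a bound on the number of intervals that the subroutine produces. Our proof uses none of these ingredients.

Section 4 gives a by-product that is not needed for Theorem 1. With a different order of the crumbs, the same protocol finds a complete, proportional and $\epsilon$-perfect allocation with $O(n^3/\epsilon)$ queries. The bound in [MP25] for this task is $O\big(\frac{n^5}{\epsilon}\cdot\frac{\ln(1/\epsilon)}{\ln n}\big)$.

### 1.2 Related work

The closest work is [MP25], and we know of no other proof of its $O(n^4)$ bound. We take from it the sufficient condition above, which we reprove, and the plan of balancing approximately before enforcing proportionality exactly.

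Our individual tools are known. Cutting the cake into crumbs and arranging them to balance their value vectors is the near-exact division method of Robertson and Webb [RW98]. Assigning small intervals at random underlies the online consensus splitting algorithm of Alon and Graur [AG21], and Claim 1 is an instance of that argument. Our last two steps are a folklore discrete form of the Dubins–Spanier procedure [DS61]. Treating an ordered list of intervals as a cake is also standard; see [MP25, Pso26, Azi26]. What we add is the observation that, after reordering, an unmodified proportional protocol already gives CHB-$n$.

Any protocol for complete envy-free division also solves our problem. The first bounded one is due to Aziz and Mackenzie [AM16]. Recent preprints give single-exponential [YB26], elementary [Pso26], randomized polynomial [MS26, FH26] and deterministic polynomial [Azi26] protocols. Their proofs are much longer, and their bounds exceed $n^4$.

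## 2 Preliminaries

The cake is $[0,1]$, and the set of agents is $N=\{1,\dots,n\}$, with $n\ge2$. A *piece* is a finite union of intervals. Agent $i$ values a piece $P$ at $V_i(P)=\int_P v_i$, where the density $v_i$ is non-negative and $V_i([0,1])=1$. Single points have no value, so we ignore which side of a cut receives the cut point.

An *allocation* $A=(A_1,\dots,A_n)$ is a list of disjoint pieces. It is *complete* if the pieces cover the cake. For $S\subseteq N$, write $A_S=\bigcup_{j\in S}A_j$ and $\bar S=N\setminus S$.

### 2.1 Robertson-Webb Model

A protocol may ask two kinds of queries:

1. $\mathrm{Eval}_i(I)$ reports $V_i(I)$ for an interval $I$.
2. $\mathrm{Cut}_i(x,v)$ reports the leftmost $x'\ge x$ with $V_i([x,x'])=v$.

Only queries are counted. Computation on their answers is free.

### 2.2 Fairness notions

An allocation is **proportional** if $V_i(A_i)\ge\frac1n$ for all $i$. It is **$\epsilon$-perfect** if $|V_i(A_j)-\frac1n|\le\epsilon$ for all $i,j$.

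**Definition 1** ([MP25]). An allocation $A$ is **CHB-$k$** if
$$V_i(A_{\bar S})\le\frac{n-|S|}{n-|S|+1}\qquad\text{whenever } i\in S\subseteq N \text{ and } |S|\le k.$$

## 3 An Algorithm for CHB-$n$

In this section, we prove the main theorem. Let $m$ be the least integer greater than $1080\,n\ln(20n^2)$. We have not optimized constants.

> **Algorithm 1: Shuffle, then cut**
>
> 1. **Crumble.** Ask $\mathrm{Cut}_i(0,r/m)$ for all $i\in N$ and $r=1,\dots,m-1$. These points divide the cake into intervals, called *crumbs*. Ask every agent to evaluate every crumb.
> 2. **Shuffle.** Group the crumbs into $10n$ *layers*, each worth between $\frac1{12n}$ and $\frac1{8n}$ to every agent. Lay the crumbs end to end, one layer after another. The remaining steps take place on this *shuffled cake*.
> 3. **Mark.** For each agent $i$, find points $0=x_{i,0}<x_{i,1}<\dots<x_{i,n}=1$ that divide the shuffled cake into $n$ intervals worth $\frac1n$ each to her.
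> 4. **Allocate.** Set $y_0=0$. For $k=1,\dots,n$, let $i_k$ be an agent with the smallest $x_{i,k}$ among those who have no piece yet. Set $y_k=x_{i_k,k}$ and $A_{i_k}=[y_{k-1},y_k]$.

Crumbs carry their densities with them when they move. Thus an interval of the shuffled cake is a piece of the original cake, with the same value to every agent.

**Theorem 1.** *Algorithm 1 is a deterministic protocol that returns a complete CHB-$n$ allocation after $O(n^3\log n)$ Cut and Eval queries.*

*Proof.* Each crumb lies within one of the $m$ equally valued intervals that agent $i$ defines in Step 1. So every crumb is worth at most $1/m$ to every agent. We first check that Step 2 can be carried out.

**Claim 1.** *The grouping required in Step 2 exists.*

*Proof.* We use the Chernoff bound [DP09, Theorem 1.1]: if $X$ is a sum of independent $[0,1]$-valued random variables with $\mathbb E[X]=\mu$, and $0<\gamma<1$, then $\Pr[\,|X-\mu|>\gamma\mu\,]\le2e^{-\gamma^2\mu/3}$.

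Put each crumb in a uniformly random layer, independently. For an agent $i$ and a layer $L$, the variable $mV_i(L)$ is such a sum, with $\mu=\frac m{10n}$. Taking $\gamma=\frac16$ gives
$$\Pr\Big[\,\big|V_i(L)-\tfrac1{10n}\big|>\tfrac1{60n}\Big]\le 2e^{-m/(1080n)}<\frac1{10n^2}.$$
There are $10n^2$ pairs $(i,L)$, so some grouping avoids all these events. In that grouping, $\frac1{12n}\le V_i(L)\le\frac7{60n}<\frac1{8n}$ for all $i$ and $L$. $\square$

**Query complexity.** Step 1 asks fewer than $nm$ Cut queries and creates at most $nm$ crumbs, so it asks at most $n^2m$ Eval queries. All crumb values are then known. Step 2 takes the first valid grouping in a fixed enumeration, which needs neither queries nor randomness.

In Step 3, each $x_{i,k}$ with $0<k<n$ costs one query. The known values identify the first crumb in which agent $i$'s running total reaches $k/n$, and the amount $v$ still missing at the start of that crumb. If this crumb is $[a,b]$ in the original cake, then $\mathrm{Cut}_i(a,v)$ locates the point. Step 4 asks nothing. The total is $O(n^2m)=O(n^3\log n)$.

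**Correctness.** We make three observations.

*(i) The allocation is complete and proportional.* We have $y_{k-1}\le x_{i_k,k-1}$. For $k=1$ both sides are $0$, and for $k>1$ agent $i_k$ was a candidate in round $k-1$. Hence $0=y_0<y_1<\dots<y_n=1$, and the pieces partition the cake. Moreover, $A_{i_k}$ contains $[x_{i_k,k-1},x_{i_k,k}]$, which is worth $\frac1n$ to agent $i_k$.

*(ii) Every agent values every piece at least $\frac1{2n}$.* Agent $j$ values $A_j$ at least $\frac1n$ and each layer at most $\frac1{8n}$, so $A_j$ meets at least eight layers. Since $A_j$ is an interval of the shuffled cake, it contains every layer it meets, except possibly the first and the last. So it contains six whole layers, and $V_i(A_j)\ge\frac6{12n}=\frac1{2n}$ for every agent $i$.

*(iii) The allocation is CHB-$n$.* Let $i\in S\subseteq N$ and $s=|S|$. If $s=n$, both sides of the inequality in Definition 1 are $0$. Otherwise, (i) and (ii) give
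$$V_i(A_S)\ \ge\ \frac1n+\frac{s-1}{2n}\ =\ \frac{s+1}{2n}\ \ge\ \frac1{n-s+1}.$$
The last step holds because $(s+1)(n-s+1)-2n=(s-1)(n-s-1)\ge0$. Therefore $V_i(A_{\bar S})=1-V_i(A_S)\le\frac{n-s}{n-s+1}$. $\blacksquare$

**Remark (avoiding the Chernoff bound).** The original bound of $O(n^4)$ needs no outside result at all. Take $m=840n^2$ instead. Claim 1 then follows from a standard sum-of-squares argument.

Write $w(P)=(V_1(P),\dots,V_n(P))$, and choose a grouping that minimizes $\sum_L\|w(L)\|_2^2$. Moving a crumb $c$ from its layer $L$ to another layer $L'$ cannot decrease this sum, so
$$\langle w(c),\,w(L)-w(L')\rangle\le\|w(c)\|_2^2\le\frac1m\sum_iV_i(c).$$
Sum over the crumbs of $L$, and add the same inequality with $L$ and $L'$ exchanged:
$$\|w(L)-w(L')\|_2^2\le\frac1m\sum_i\big(V_i(L)+V_i(L')\big).$$
Let $D=\max_{i,L,L'}|V_i(L)-V_i(L')|$. Each $V_i(L)$ is within $D$ of the average $\frac1{10n}$, so $D^2\le\frac{2n}m\big(\frac1{10n}+D\big)$. If $D>\frac1{60n}$, then $\frac1{10n}<6D$, and so $D<\frac{14n}m=\frac1{60n}$, a contradiction. Hence $D\le\frac1{60n}$, which proves Claim 1 for this $m$.

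## 4 An Algorithm for Relaxations of CLB-$n$

Mehra and Psomas also study a relaxation of their second hierarchy, Complement Linearly Bounded (CLB). An allocation is $\delta$-CLB-$n$ if it is proportional and $V_i(A_{\bar S})\le(1+\delta)\frac{n-|S|}n$ whenever $i\in S$ and $|S|\ge2$. To find one, we only change $m$ and the order of the crumbs.

We use the Steinitz lemma in the form proved by Grinberg and Sevast'yanov [GS80]. For any norm on $\mathbb R^d$, a finite family of vectors of norm at most $1$ that sum to zero can be ordered so that every partial sum has norm at most $d$.

**Theorem 2.** *For $0<\epsilon\le1$, a complete, proportional and $\epsilon$-perfect allocation can be found with $O(n^3/\epsilon)$ queries. For $0<\delta\le1$, a complete $\delta$-CLB-$n$ allocation can be found with $O(n^4/\delta)$ queries.*

*Proof.* Run Algorithm 1 with $m=\lceil6n/\epsilon\rceil$ and the following Step 2. To each crumb $c$, attach the vector $(V_i(c)-V_1(c))_{i\in N}$. These vectors sum to zero and have $\ell_\infty$-norm at most $1/m$. Order the crumbs so that all partial sums have norm at most $n/m$.

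**Query complexity.** As in Theorem 1, the cost is $O(n^2m)=O(n^3/\epsilon)$.

**Correctness.** Observation (i) holds for any order, so the allocation is complete and proportional. A prefix $[0,y]$ of the shuffled cake consists of an initial run of crumbs and part of one more. So any two agents' values for it differ by at most $(2n+1)/m\le\epsilon/2$. For $k\ge1$, agent $i_k$ values $[0,y_k]$ at exactly $k/n$, so every agent values it within $\epsilon/2$ of $k/n$. This also holds for $k=0$. Subtracting consecutive prefixes gives $|V_i(A_j)-\frac1n|\le\epsilon$ for all $i,j$.

For the second statement, take $\epsilon=\delta/n$ and sum $V_i(A_j)\le\frac{1+\delta}n$ over $j\notin S$. $\blacksquare$
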